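\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\FC}{FC}
\newcommand{\cj}[2]{{}^{#1}{#2}}

\begin{document}

\title{Prime and Semiprime Groupoid Graded Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the primeness and semiprimeness theorems of Connell and Passman to all rings graded by a group or a groupoid. The grading need not be strong or non-degenerate, and the ring need not have local units. The main step is a theorem on annihilators: in a graded semiprime group graded ring, every nonzero annihilator ideal contains a nonzero element supported on one coset of a finite subgroup. As consequences, we show that every graded prime ring graded by a torsion-free group is prime, and that the prime radical of every groupoid graded ring without additive torsion is graded. We also show that, for any grading by a torsion-free group, the minimal prime ideals are graded and the central idempotents lie in the identity component.
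\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Prime and semiprime rings are the starting point of much of the structure theory of rings, and their graded versions play the same part for graded rings. For instance, the Wedderburn--Artin theorem of Cristiano, Marques de Souza and S\'anchez \cite{CMS} builds every groupoid graded semisimple ring out of gr-prime ones. The graded notions only test graded ideals. It is therefore a basic problem to decide when a gr-prime ring is prime, and when a gr-semiprime ring is semiprime.

For group algebras, the answer is due to Passman \cite{P62} and Connell \cite{Con}: the only obstructions come from finite normal subgroups. After work on crossed products \cite{MP}, \cite{P83}, Passman solved the problem for unital strongly graded rings \cite{P84} and for cancellatively graded rings \cite{Pcanc}. His primeness criterion was extended to nearly epsilon-strong gradings by L\"annstr\"om, Lundstr\"om, \"Oinert and Wagner \cite{LLOW}, who suggested that it might hold more widely. Moreira and \"Oinert \cite{MO} treated nearly epsilon-strong gradings by groupoids, and \"Oinert \cite{O1} treated non-degenerate gradings by torsion-free groups whose identity component is a domain. All these results restrict the grading. The results we know for arbitrary gradings restrict the group instead, for example to finite groups \cite{CM}, unique product groups \cite{JKP} or ordered groups \cite{LLOW2}.

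The purpose of this work is to solve the problem with no restriction on either. Theorem~\ref{theo:criterion} gives necessary and sufficient conditions, of the same form as Passman's, for an arbitrary groupoid graded ring to be prime or semiprime. It rests on Theorem~\ref{theo:annihilators}, which says the following. If $J$ is a nonzero ideal of a gr-semiprime group graded ring, then there is a nonzero element, supported on one coset of a finite subgroup, that is annihilated on each side by everything that annihilates $J$ on that side.

Two consequences are easy to state. Every gr-prime ring graded by a torsion-free group is prime (Theorem~\ref{theo:torsionfree}). Every gr-semiprime algebra over a field of characteristic zero is semiprime, whatever the grading group or groupoid (Theorem~\ref{theo:maschke}).

The difficulty is that a general graded ring may have too few homogeneous elements. The proofs in \cite{P84} and \cite{LLOW} move ideals into the identity component and let the group act on them. In our setting the identity component may be zero, and the support need not be closed under products or inverses. We work instead with the degrees of the elements $ur$ such that $uru\neq0$, for a fixed homogeneous element $u$. These degrees need not form a semigroup. However, gr-semiprimeness provides arbitrarily long nonzero products $ur_1ur_2\cdots u$, and counting along them replaces the coset counting of Passman's $\Delta$-method. We also use two classical devices: commutators with an element of minimal support, as in \cite{MP}, and McCoy's leading term argument \cite{McCoy}.

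\medskip

In Section~\ref{sec:prelim}, we fix the notation and state the known results that we use.

Section~\ref{sec:returns} develops the $\Delta$-method for the return degrees of a homogeneous element.

In Section~\ref{sec:annihilators}, we prove the theorem on annihilators. We first reduce to supports that generate an FC-group, and then to finite subgroups.

Section~\ref{sec:prime} contains the criteria for groupoid graded rings and their applications to the prime radical, minimal primes and central idempotents.

\section{Preliminaries}\label{sec:prelim}

\subsection{Groupoid graded rings}

Rings are associative and need not have an identity. Let $\Gamma$ be a groupoid with set of identities $\Gamma_0$. The isotropy group at $e\in\Gamma_0$ is denoted by $e\Gamma e$. A \emph{$\Gamma$-graded ring} is a ring $R=\bigoplus_{\gamma\in\Gamma}R_\gamma$ such that $R_\gamma R_\delta\subseteq R_{\gamma\delta}$ if $\gamma\delta$ is defined, and $R_\gamma R_\delta=0$ otherwise. Unlike \cite{CMS}, we do not ask $R$ to be object unital.

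The set of homogeneous elements is $\h(R)$. For $X\subseteq\Gamma$ and $x\in R$, we write $R_X=\bigoplus_{\gamma\in X}R_\gamma$ and $x_X=\sum_{\gamma\in X}x_\gamma$. By a \emph{component} of $x$ we always mean a nonzero homogeneous component. The \emph{length} of $x$ is the cardinality of $\supp x=\{\gamma: x_\gamma\neq0\}$.

The ring $R$ is \emph{gr-semiprime} if $uRu\neq0$ for all nonzero $u\in\h(R)$. It is \emph{gr-prime} if $R\neq0$ and $uRv\neq0$ for all nonzero $u,v\in\h(R)$. These conditions are equivalent to the usual ones on products of graded ideals.

For an ideal $J$ of $R$, not necessarily graded, set
\[\overline J=\{z\in R:\ \ann_l(J)\,z=0\ \text{ and }\ z\,\ann_r(J)=0\}.\]
This is an ideal that contains $J$ and has the same left and right annihilators as $J$. Hence
\begin{equation}\label{eq:closure}
\overline{\overline J}=\overline J,\qquad\text{and}\qquad IJ=0\ \Longrightarrow\ \overline I\,\overline J=0
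\end{equation}
for all ideals $I,J$ of $R$.

\subsection{FC-groups and the prime radical}

In a group we write $\cj{\gamma}{g}=\gamma g\gamma^{-1}$. The elements of a group $H$ with finitely many conjugates form a subgroup $\FC(H)$. The next facts are due to B.~H.~Neumann and Dietzmann, see \cite[Section~4.1]{Pbook}.

\begin{proposition}\label{prop:FC}
Let $H$ be a group.
\begin{enumerate}[\rm(1)]
\item Every finitely generated subgroup $W$ of $\FC(H)$ has a finite normal subgroup $N$ such that $W/N$ is free abelian.
\item Every finite set of torsion elements of $\FC(H)$ lies in a finite normal subgroup of $H$.\qed
\end{enumerate}
\end{proposition}

The prime radical $P(S)$ of a ring $S$ is the intersection of its minimal prime ideals. An element $v_0\in S$ is \emph{strongly nilpotent} if every sequence with $v_{n+1}\in v_nSv_n$ reaches zero. We need Levitzki's description of $P(S)$ \cite[0.2.6]{MR} and a theorem of Cohen and Montgomery \cite[Section~5]{CM}. Both extend to rings without identity, because adjoining one changes neither the prime radical nor the additive torsion.

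\begin{proposition}\label{prop:radical}
Let $S$ be a ring.
\begin{enumerate}[\rm(1)]
\item $P(S)$ is the set of strongly nilpotent elements of $S$.
\item If $S$ is graded by a finite group $N$ and has no additive $|N|$-torsion, then $P(S)$ is a graded ideal.\qed
\end{enumerate}
\end{proposition}

\section{Return degrees of homogeneous elements}\label{sec:returns}

\emph{In this section, $G$ is a group, $R$ is a gr-semiprime $G$-graded ring, and $u,v,w$ denote nonzero homogeneous elements of $R$.}

\subsection{The sets $\Delta(u)$ and $\Omega(u)$}

Let $\h^1(R)$ be $\h(R)$ together with a formal identity $1$ of trivial degree. A \emph{multiple} of $x\in R$ is an element $axb$ with $a,b\in\h^1(R)$. It is a \emph{right multiple} if $a=1$.

The set of \emph{return degrees} of $u$ and the \emph{return group} of $u$ are
\[\Ret(u)=\{\deg(ur): r\in\h(R),\ uru\neq0\},\qquad H(u)=\langle\Ret(u)\rangle.\]
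Since $R$ is gr-semiprime, $\Ret(u)$ is not empty. We also define
\begin{align*}
\Delta(u)&=\bigl\{g\in G: \text{the set }\{\cj{\gamma}{g}:\gamma\in\Ret(u)\}\text{ is finite}\bigr\},\\
\Omega(u)&=\bigl\{g\in G: \cj{\deg a}{g}\notin\Delta(aub)\text{ for all }a,b\in\h^1(R)\text{ with }aub\neq0\bigr\}.
\end{align*}
Then $\Delta(u)$ is a subgroup of $G$ disjoint from $\Omega(u)$. For a group algebra, these sets are $\FC(G)$ and its complement. In general they depend on $u$, and their union need not be $G$.

A \emph{word in $u$} is a nonzero product
\[w=ur_1ur_2\cdots r_{n-1}u,\qquad r_i\in\h(R).\]
Its \emph{positions} are $\gamma_1=1$ and $\gamma_{i+1}=\gamma_i\deg(ur_i)$ for $1\leq i<n$. Note that
\begin{equation}\label{eq:positions}
\gamma_i^{-1}\gamma_j\in\Ret(u)\quad\text{whenever } i<j.
\end{equation}
If $s\in\h(R)$ and $wsw\neq0$, then $wsu$ is a word in $u$ with the additional position $\deg(ws)$. Thus any element of $\Ret(w)$ can be appended as a new position. In particular, there are words with arbitrarily many positions.

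\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{enumerate}[\rm(1)]
\item If $aub$ is a nonzero multiple of $u$ and $\alpha=\deg a$, then
\[\Ret(aub)\subseteq\cj{\alpha}{\Ret(u)},\qquad \cj{\alpha}{\Delta(u)}\subseteq\Delta(aub),\qquad \cj{\alpha}{\Omega(u)}\subseteq\Omega(aub).\]
\item $\Delta(u)\,\Omega(u)\,\Delta(u)=\Omega(u)$.
\item Every finite subset $F$ of $\Delta(u)$ is centralized by some element of $\Ret(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $(aub)r(aub)\neq0$, then $u(bra)u\neq0$ and $\deg(aubr)=\cj{\alpha}{\deg(ubra)}$. This gives the first inclusion, and the second follows from it. The third holds because a multiple of $aub$ is a multiple of $u$.

(2) This follows from (1), since each $\Delta(aub)$ is a subgroup.

(3) The positions of words in $u$ lie in $\Ret(u)\cup\{1\}$, so conjugation by them induces only finitely many maps $F\to G$. In a long enough word, two positions $\gamma_i,\gamma_j$ with $i<j$ induce the same map. Now use \eqref{eq:positions}.
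\end{proof}

We write $v\preceq u$ if $aub=0$ implies $avb=0$ for all $a,b\in\h^1(R)$. We write $v\sim u$ if $v\preceq u$ and $u\preceq v$.

\begin{lemma}\label{lem:domination}
If $v\preceq u$, then $\Delta(u)\subseteq\Delta(v)$ and $\Omega(u)\subseteq\Omega(v)$.
\end{lemma}

\begin{proof}
If $r\in\h(R)$ and $vrv\neq0$, then $urv\neq0$ and hence $uru\neq0$. So $\Ret(v)$ lies in a left translate of $\Ret(u)$, and $\Delta(u)\subseteq\Delta(v)$.

Suppose that $g\notin\Omega(v)$. Then $g'=\cj{\deg a}{g}\in\Delta(v')$ for some nonzero multiple $v'=avb$. By Lemma~\ref{lem:basic}(3), there is $c=v'r$, with $r\in\h(R)$, such that $cv'\neq0$ and $\deg c$ centralizes $g'$. From $(ca)vb\neq0$ we get $(ca)ub\neq0$. The latter element is a right multiple of $v'$, so $g'\in\Delta(caub)$. Since $g'=\cj{\deg(ca)}{g}$, it follows that $g\notin\Omega(u)$.
\end{proof}

\subsection{Conjugation by return degrees}

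The next result takes the place of Neumann's lemma on groups covered by finitely many cosets.

\begin{proposition}\label{prop:generic}
Let $F\subseteq\Delta(u)$, $B\subseteq\Omega(u)$ and $\Theta\subseteq G$ be finite sets. There exist $\gamma,\gamma'\in\Ret(u)$, both centralizing $F$, such that
\[\cj{\gamma}{B}\cap\Theta=\emptyset\qquad\text{and}\qquad B\cap\cj{\gamma'}{\Theta}=\emptyset.\]
\end{proposition}

\begin{proof}
We first prove two claims, for all $u$ and all finite $B\subseteq\Omega(u)$, by induction on $|B|$.
\begin{enumerate}[(a)]
\item For every finite $\Theta\subseteq G$ there is $\gamma\in\Ret(u)$ with $\cj{\gamma}{B}\cap\Theta=\emptyset$.
\item For every $n$ there is a word in $u$ with positions $\gamma_1,\dots,\gamma_n$ such that the sets $\cj{\gamma_i}{B}$ are pairwise disjoint.
\end{enumerate}
For a given value of $|B|$, (a) implies (b). Indeed, a word $w$ in $u$ is a right multiple of $u$, so $B\subseteq\Omega(w)$. By (a), some $\tau\in\Ret(w)$ makes $\cj{\tau}{B}$ disjoint from all the $\cj{\gamma_i}{B}$, and we append $\tau$ as a new position.

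Claim (a) is clear for $B=\emptyset$. Let $B=B'\cup\{b\}$ with $|B'|<|B|$, and put $k=|\Theta|$. Apply (b) to $B'$ to obtain a word $w$ with $n>k(k+1)$ positions. Let $g$ be a most frequent term of the sequence $\cj{\gamma_1}{b},\dots,\cj{\gamma_n}{b}$, and let $m$ be its frequency. By Lemma~\ref{lem:basic}(1), $g\in\Omega(w)$. Hence $g\notin\Delta(w)$, and there is $s\in\h(R)$ such that $wsw\neq0$ and $\tau=\deg(ws)$ satisfies $\cj{\tau}{g}\notin\Theta$. Each $\tau\gamma_i$ belongs to $\Ret(u)$, by \eqref{eq:positions} applied to the word $wsw$.

The number of indices $i$ with $\cj{\tau\gamma_i}{b}\notin\Theta$ is at least $\max\{m,\,n-mk\}$, which exceeds $k$. On the other hand, at most $k$ of the pairwise disjoint sets $\cj{\tau\gamma_i}{B'}$ meet $\Theta$. So some $\tau\gamma_i$ satisfies (a). This completes the induction.

Now take a word as in (b), so long that $|\Theta|+2$ of its positions induce the same map $F\to G$ by conjugation. Let $I$ be the set of their indices. For $i<j$ in $I$, the element $\gamma_i^{-1}\gamma_j$ lies in $\Ret(u)$ and centralizes $F$. For $i=\min I$, one of the $|\Theta|+1$ pairwise disjoint sets $\cj{\gamma_i^{-1}\gamma_j}{B}$, $j\in I\setminus\{i\}$, misses $\Theta$. This gives $\gamma$. For $j=\max I$, one of the sets $\cj{\gamma_j^{-1}\gamma_i}{B}$, $i\in I\setminus\{j\}$, misses $\Theta$, and we take $\gamma'=\gamma_i^{-1}\gamma_j$.
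\end{proof}

Although $\Ret(u)$ need not be closed under products, we can pass to the return group after changing $u$.

\begin{proposition}\label{prop:invariance}
Let $F$ be a finite subset of $\Delta(u)$. There is a nonzero right multiple $v$ of $u$ such that each element of $F$ has finitely many conjugates under $H(v)$.
\end{proposition}

\begin{proof}
For a nonzero right multiple $v$ of $u$, put $X(v)=\bigcup_{\gamma\in\Ret(v)}\cj{\gamma}{F}$. By Lemma~\ref{lem:basic}, this set is finite, contains $F$, and can only decrease when $v$ is replaced by a nonzero right multiple. Replacing $u$ by a right multiple, we may thus suppose that $X(v)$ is the same set $X$ for all such $v$.

Each $g\in X$ has the form $\cj{\deg(ur)}{f}$ with $f\in F$ and $uru\neq0$, and then $g\in\Delta(uru)$ by Lemma~\ref{lem:basic}(1). So, after finitely many further replacements of $u$ by right multiples, we also have $X\subseteq\Delta(u)$. We show that $\cj{\gamma}{X}\subseteq X$ for all $\gamma\in\Ret(u)$. Since $X$ is finite, it is then invariant under $H(u)$.

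Let $\gamma=\deg(ur)$ with $w=uru\neq0$. We have $\cj{\gamma}{X}\subseteq\Delta(w)$, so there is $s\in\h(R)$ such that $wsw\neq0$ and $\deg(ws)$ centralizes $\cj{\gamma}{X}$. Then $v=usw$ is a nonzero right multiple of $u$, and
\[\sigma=\deg(us)\gamma=\gamma^{-1}\deg(ws)\gamma\]
centralizes $X$. Let $g\in X=X(v)$, say $g=\cj{\tau}{f}$, where $f\in F$, $\tau=\deg(vp)$ and $vpv\neq0$. Then $wpu\neq0$, so $\deg(wp)=\gamma\sigma^{-1}\tau$ lies in $\Ret(u)$. Therefore $\cj{\gamma}{g}=\cj{\gamma\sigma^{-1}\tau}{f}\in X$.
\end{proof}

\section{Annihilators of ideals}\label{sec:annihilators}

\emph{In this section, $G$ is a group and $R$ is a gr-semiprime $G$-graded ring.}

\subsection{Cores}

For $0\neq x\in R$, let
\[D(x)=\langle gh^{-1}: g,h\in\supp x\rangle.\]
This is the smallest subgroup of $G$ with a right coset containing $\supp x$. We say that $x$ is \emph{pure} if $u\sim v$ for all components $u,v$ of $x$. A nonzero multiple of $x$ of least length is pure. If $x$ is pure, then each nonzero multiple $axb$ is pure and $D(axb)=\cj{\deg a}{D(x)}$.

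We say that $z\neq0$ is a \emph{core} of $y\in R$ if, for every component $u$ of $z$,
\[\supp z\subseteq\Delta(u)\deg u\qquad\text{and}\qquad\supp(y-z)\subseteq\Omega(u)\deg u.\]
A core $z$ is \emph{reduced} if it is pure and
\begin{equation}\label{eq:move}
ztu=utz
\end{equation}
for every component $u$ of $z$ and every nonzero $t\in\h(R)$ such that $\deg u\deg t$ centralizes $D(z)$.

If $z$ is a core of $y$ and $azb$ is a nonzero multiple, then $azb$ is a core of $ayb$, by Lemma~\ref{lem:basic}(1). If $z$ is reduced, so is $azb$: apply \eqref{eq:move} with $bta$ in place of $t$.

\begin{proposition}\label{prop:core}
Let $J$ be an ideal of $R$ and let $0\neq x\in J$. Some element of $J$ has a reduced core $z$ such that $D(z)$ is contained in a conjugate of $D(x)$.
\end{proposition}

\begin{proof}
Let $\mathcal Z$ be the set of cores $z$ of elements of $J$ such that $D(z)$ is contained in a conjugate of $D(x)$. It is closed under taking nonzero multiples.

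We show that $\mathcal Z\neq\emptyset$. Take a pure multiple $x'$ of $x$ and a component $u$ of $x'$. Choose a nonzero multiple $aub$ that maximizes the number of $g\in(\supp x')(\deg u)^{-1}$ with $\cj{\deg a}{g}\in\Delta(aub)$. Replace $x'$ and $u$ by $ax'b$ and $aub$. By Lemma~\ref{lem:basic}(1) and maximality,
\[\supp x'\subseteq(\Delta(u)\cup\Omega(u))\deg u.\]
By Lemma~\ref{lem:domination}, all components of $x'$ have the same sets $\Delta$ and $\Omega$. Hence, by Lemma~\ref{lem:basic}(2), the part of $x'$ supported on $\Delta(u)\deg u$ is a core of $x'$. It belongs to $\mathcal Z$.

Let $z\in\mathcal Z$ have least length, and let $z$ be a core of $y\in J$. Then $z$ is pure. To prove \eqref{eq:move}, fix a component $u$ of $z$ and put
\begin{equation}\label{eq:FB}
\delta=\deg u,\qquad F=(\supp z)\delta^{-1}\subseteq\Delta(u),\qquad B=\supp(y-z)\delta^{-1}\subseteq\Omega(u).
\end{equation}
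Let $0\neq t\in\h(R)$ be such that $\gamma=\delta\deg t$ centralizes $D(z)=\langle F\rangle$. Consider
\[y'=ytu-uty\in J,\qquad z'=ztu-utz=\sum_{g\in F}v_g,\]
where $v_g=z_{g\delta}tu-utz_{g\delta}\in R_{g\gamma\delta}$. Note that $v_1=0$ and that
\[\supp(y'-z')\subseteq(B\cup\cj{\gamma}{B})\gamma\delta.\]
Suppose that $z'\neq0$. Since $z$ is pure, $w=utu$ is nonzero and $v_g\preceq w$ whenever $v_g\neq0$. By Lemma~\ref{lem:basic}(1), $F\subseteq\Delta(w)$ and $B\cup\cj{\gamma}{B}\subseteq\Omega(w)$. By Lemma~\ref{lem:domination}, the same inclusions hold with any nonzero $v_g$ in place of $w$. So $z'$ is a core of $y'$, by Lemma~\ref{lem:basic}(2). But $D(z')\subseteq D(z)$ and $z'$ is shorter than $z$, a contradiction.
\end{proof}

A core of an element of $J$ need not lie in $J$. The point of \eqref{eq:move} is that it moves a reduced core to a place where it cannot cancel against the rest of the element.

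\begin{proposition}\label{prop:core_in_closure}
Let $J$ be an ideal of $R$. If $z$ is a reduced core of some $y\in J$, then $z\in\overline J$.
\end{proposition}

\begin{proof}
Suppose that $xJ=0$ and $xz\neq0$. Let $w$ be a component of $xz$. It is the sum of the terms $x_gz_h$ with $gh=\deg w$. Among all $a,b\in\h^1(R)$ with $awb\neq0$, choose a pair for which the number of nonzero products $ax_gz_hb$ with $gh=\deg w$ is least. Replace $x,y,z,w$ by $ax,yb,zb,awb$. By minimality, we now have $w\preceq x_gz_h$ for every nonzero term of $w$. Fix one such term $x_\alpha u$, where $u$ is a component of $z$. Let $\delta,F,B$ be as in \eqref{eq:FB}, and put $A=\supp x$.

By Lemmas~\ref{lem:basic} and~\ref{lem:domination},
\[\cj{\alpha}{F}\subseteq\Delta(w)\qquad\text{and}\qquad\cj{\alpha}{(BF^{-1})}\subseteq\Omega(w).\]
Apply Proposition~\ref{prop:generic} to $w$, with $\Theta=\cj{\alpha}{(A^{-1}A)}$. We get $s\in\h(R)$ with $wsw\neq0$ such that $\gamma=\alpha^{-1}\deg(ws)\alpha$ centralizes $F$ and
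\[\cj{\gamma}{(BF^{-1})}\cap A^{-1}A=\emptyset.\]
The last condition says that $A\gamma F\delta$ and $A\gamma B\delta$ are disjoint. Put $t=sx_\alpha$. Then $wtu\neq0$, because $w\preceq x_\alpha u$, and $\delta\deg t=\gamma$. Since $uty\in J$,
\[0=xuty=xutz+xut(y-z).\]
The two summands are supported on $A\gamma F\delta$ and $A\gamma B\delta$, so both vanish. By \eqref{eq:move}, $xztu=xutz=0$. This is impossible, since $wtu$ is a component of $xztu$. Thus $\ann_l(J)z=0$.

Now suppose that $Jx=0$ and $zx\neq0$. Replacing $x,y,z$ by suitable $xb,ay,az$ as before, we find a component $w$ of $zx$ and a nonzero term $ux_\alpha$ of $w$ with $w\preceq ux_\alpha$. With the same notation, $F\subseteq\Delta(w)$ and $F^{-1}B\subseteq\Omega(w)$. The second conclusion of Proposition~\ref{prop:generic} gives $s\in\h(R)$ with $wsw\neq0$ such that $\gamma=\deg(ws)$ centralizes $F$ and
\[F^{-1}B\cap\cj{\gamma\delta}{(AA^{-1})}=\emptyset.\]
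So $F\gamma\delta A$ and $B\gamma\delta A$ are disjoint. Put $t=x_\alpha s$. Then $utw\neq0$ and $\delta\deg t=\gamma$. Comparing supports in
\[0=ytux=ztux+(y-z)tux\]
gives $ztux=0$. By \eqref{eq:move}, $utzx=0$, which contradicts $utw\neq0$.
\end{proof}

\subsection{Reduction to finite subgroups}

\begin{lemma}\label{lem:FC}
Let $x,y$ be pure elements, possibly equal, with a common component $u$. If $D(x),D(y)\subseteq\Delta(u)$, then there is $b\in\h^1(R)$ such that $ub\neq0$ and $D(x),D(y)\subseteq\FC(H(ub))$.
\end{lemma}

\begin{proof}
Let $F=(\supp x\cup\supp y)(\deg u)^{-1}$, and take $v=ub$ as in Proposition~\ref{prop:invariance}. It remains to see that $F\subseteq H(v)$. Choose a word $vrvsv$ in $v$. Given $g\in F$, one of $xb,yb$ has a component $v'\sim v$ of degree $g\deg v$. Then $vrv'sv\neq0$, so $\deg(vr)\,g\deg(vs)\in\Ret(v)$. Since $\deg(vr),\deg(vs)\in\Ret(v)$, we obtain $g\in H(v)$.
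\end{proof}

\begin{corollary}\label{coro:FC}
Let $J$ be an ideal of $R$ and let $0\neq x\in J$. There is a pure element $z\in\overline J$, with a component $u$, such that $D(z)$ is contained both in $\FC(H(u))$ and in a conjugate of $D(x)$.
\end{corollary}

\begin{proof}
Take the reduced core given by Proposition~\ref{prop:core}. It lies in $\overline J$ by Proposition~\ref{prop:core_in_closure}. Multiply it on the right by the element $b$ of Lemma~\ref{lem:FC}.
\end{proof}

The next lemma adapts the argument of \cite{McCoy}.

\begin{lemma}\label{lem:mccoy}
Let $J$ be an ideal of $R$, and let $N\trianglelefteq W\leq G$ with $W/N$ free abelian. If $J$ has a nonzero element supported on a set $\alpha W\beta$, then $\overline J$ has a nonzero element supported on a set $\alpha'N\beta'$.
\end{lemma}

\begin{proof}
Order the group $W/N$, and regard its elements as subsets of $G$. Among all $\alpha,\beta\in G$ and all nonzero $y\in J$ supported on $\alpha W\beta$, make a choice for which the number of nonzero parts $y_j=y_{\alpha j\beta}$, $j\in W/N$, is least. We show that every $y_j$ lies in $\overline J$.

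Let $xJ=0$ and $\lambda\in G$. Put $x_i=x_{\lambda i\alpha^{-1}}$ for $i\in W/N$. Then $x_iy_j$ is supported on $\lambda ij\beta$. The part of $xy$ supported on $\lambda W\beta$ is $\sum_ix_iy$, so this sum is zero. Suppose that some $x_iy$ is nonzero. Take the largest such $i$, and the largest $j$ with $y_j\neq0$. Then $\sum_{i'\leq i}x_{i'}y=0$, and its part on $\lambda ij\beta$ is $x_iy_j$. So $x_iy_j=0$. Thus $x_iy$ is a nonzero element of $J$, supported on $\lambda W\beta$, with fewer parts than $y$. This is a contradiction.

Hence $x_iy=0$ for all $i$, and therefore $x_iy_j=0$ for all $i,j$. As $\lambda$ runs over representatives of the left cosets of $W$, the elements $x_i$ add up to $x$. So $xy_j=0$.

If $Jx=0$, the same argument applies to the parts $x_i=x_{\beta^{-1}i\lambda}$ and the products $yx_i\in J$, which are supported on $\alpha W\lambda$. It gives $y_jx=0$.
\end{proof}

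\begin{theorem}\label{theo:annihilators}
Let $R$ be a gr-semiprime ring graded by a group, and let $J$ be a nonzero ideal of $R$. There exist a pure element $z\in R$, a component $u$ of $z$ and a finite normal subgroup $N$ of $H(u)$ such that
\[\supp z\subseteq N\deg u\qquad\text{and}\qquad\ann_l(J)\,z=0=z\,\ann_r(J).\]
In particular, if $J$ is the left or right annihilator of an ideal, then $z\in J$.
\end{theorem}

\begin{proof}
By Corollary~\ref{coro:FC} and Proposition~\ref{prop:FC}(1), $\overline J$ contains a nonzero element $z_1$ such that $D(z_1)$ has a finite normal subgroup with free abelian quotient. By Lemma~\ref{lem:mccoy} and \eqref{eq:closure}, $\overline J$ contains a nonzero element $z_2$ with $D(z_2)$ finite. Apply Corollary~\ref{coro:FC} again, now to $z_2\in\overline J$. It gives a pure element $z\in\overline J$, with a component $u$, such that $D(z)$ is a finite subgroup of $\FC(H(u))$. Proposition~\ref{prop:FC}(2) provides $N$. Finally, if $J$ is the left or right annihilator of an ideal, then $\overline J=J$ by \eqref{eq:closure}.
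\end{proof}

The harder half of Connell's theorem is the case $R=K[G]$ of the following consequence.

\begin{corollary}\label{coro:connell}
Let $R$ be a gr-prime $G$-graded ring. If no return group $H(u)$ has a nontrivial finite normal subgroup, then $R$ is prime. This applies when $R$ has no homogeneous zero divisors and the group generated by its support has no nontrivial finite normal subgroup.
\end{corollary}

\begin{proof}
If $I,J$ are nonzero ideals, then $\overline I$ and $\overline J$ contain nonzero homogeneous elements. So $\overline I\,\overline J\neq0$, and $IJ\neq0$ by \eqref{eq:closure}. If there are no homogeneous zero divisors, then $\Ret(u)=\delta\{g:R_g\neq0\}$, where $\delta=\deg u$. This set contains $\delta^2$ and $\delta^3$, so it generates the same group as the support of $R$.
\end{proof}

\section{Prime and semiprime groupoid graded rings}\label{sec:prime}

\emph{In this section, $\Gamma$ is a groupoid and $R$ is an arbitrary $\Gamma$-graded ring.}

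\subsection{Characterization of primeness and semiprimeness}

As in \cite{MO}, we pass from the groupoid to its isotropy groups.

\begin{lemma}\label{lem:corners}
The following statements hold.
\begin{enumerate}[\rm(1)]
\item If $R$ is gr-semiprime, then every $R_{e\Gamma e}$ is gr-semiprime, and each nonzero ideal of $R$ has nonzero intersection with some $R_{e\Gamma e}$.
\item If $R$ is gr-prime and $R_{e\Gamma e}\neq0$, then $R_{e\Gamma e}$ is gr-prime and has nonzero intersection with each nonzero ideal of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u,v\in R_{e\Gamma e}$ we have $uRv=uR_{e\Gamma e}v$. This gives the first assertion of each item. Let $x$ be a nonzero element of an ideal, and let $u$ be a component of $x$. If $a,b\in\h(R)$ and $0\neq aub\in R_{e\Gamma e}$, then $0\neq axb\in R_{e\Gamma e}$. In (1), choose $r,s\in\h(R)$ with $urusu\neq0$, and take $a=ur$, $b=s$ and $e$ the range of $\deg u$. In (2), choose a nonzero homogeneous $v\in R_{e\Gamma e}$ and $r,s\in\h(R)$ with $vrusv\neq0$, and take $a=vr$, $b=sv$.
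\end{proof}

If $N\trianglelefteq H\leq e\Gamma e$, then $R_H$ is graded by $H/N$, with components $R_{N\gamma}$. We define an \emph{annihilating system} of $R$ to consist of
\begin{enumerate}[(i)]
\item an identity $e\in\Gamma_0$ and subgroups $N\trianglelefteq H\leq e\Gamma e$, with $N$ finite;
\item an $H$-graded ideal $L$ of $R_H$ such that $LR_\gamma L=0$ for all $\gamma\in\Gamma\setminus H$;
\item nonzero $H/N$-graded ideals $A,B$ of $R_H$ such that $A,B\subseteq L$ and $AB=0$.
\end{enumerate}

\begin{theorem}\label{theo:criterion}
Let $R$ be a ring graded by a groupoid.
\begin{enumerate}[\rm(1)]
\item $R$ is semiprime if and only if it is gr-semiprime and has no annihilating system with $A=B$.
\item $R$ is prime if and only if it is gr-prime and has no annihilating system.
\end{enumerate}
\end{theorem}

\begin{proof}
In an annihilating system, $AR_\gamma B\subseteq AB=0$ for $\gamma\in H$, and $AR_\gamma B\subseteq LR_\gamma L=0$ for $\gamma\notin H$. So $ARB=0$, and the conditions are necessary.

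For the converses, suppose that $R$ is gr-semiprime but not semiprime in case (1), and gr-prime but not prime in case (2). By Lemma~\ref{lem:corners}, the same is true of some $R_{e\Gamma e}$. An annihilating system of that ring is one of $R$, so we may assume that $\Gamma$ is a group. We claim that there are pure elements $x,y$ with a common component $u$, and a finite normal subgroup $N$ of $H=H(u)$, such that
\[xRy=0\qquad\text{and}\qquad D(x),D(y)\subseteq N.\]

In case (1), let $J\neq0$ be an ideal with $J^2=0$. By \eqref{eq:closure}, we can take both $x$ and $y$ to be the element of $\overline J$ given by Theorem~\ref{theo:annihilators}.

In case (2), let $I,J$ be nonzero ideals with $IJ=0$. Let $z\in\overline I$ and $z'\in\overline J$, with components $v$ and $v'$, be given by Theorem~\ref{theo:annihilators}. Then $D(z)\subseteq\Delta(v)$ and $D(z')\subseteq\Delta(v')$ are finite groups. Choose $s\in\h(R)$ with $u=vsv'\neq0$, and put $x=zsv'$ and $y=vsz'$. These elements are pure, they share the component $u$, and $xRy=0$ by \eqref{eq:closure}. By Lemma~\ref{lem:basic}(1), $D(x)$ and $D(y)$ are finite subgroups of $\Delta(u)$. Multiply $x,y,u$ on the right by the element $b$ of Lemma~\ref{lem:FC}. The claim now follows from Proposition~\ref{prop:FC}(2).

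In both cases, choose $r\in\h(R)$ with $uru\neq0$. Then $xr$ and $yr$ are nonzero and are supported on the coset $N\deg(ur)\subseteq H$. Let $A$ and $B$ be the ideals of $R_H$ that they generate. These are $H/N$-graded, $AB=0$, and $A=B$ in case (1). Let $L$ be the ideal of $R_H$ generated by all the components of $xr$ and $yr$.

Let $\gamma\notin H$, and let $t$ be a homogeneous element of degree in $H\gamma H$. Then $urtu=0$, because $\Ret(u)\subseteq H$. By purity, $wrtw'=0$ for all components $w,w'$ of $x$ or $y$. Hence $LR_\gamma L=0$, and we have an annihilating system.
\end{proof}

\begin{remark}
Suppose that $R\neq0$ is graded by a group $G$. A failure of gr-primeness or gr-semiprimeness is then itself an annihilating system, with $H=G$, $N=1$ and $L=R$. If $R$ is unital and strongly graded, then $L$ is generated by an $H$-invariant ideal of the identity component, and $A,B$ are generated by $H$-invariant ideals of $R_N$. In this case, Theorem~\ref{theo:criterion} is Passman's theorem \cite[Theorem~1.3]{P84}.\qed
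\end{remark}

The following examples explain the form of the criterion.

\begin{example}
Let $K$ be a field and $N$ a nontrivial finite group.
\begin{enumerate}[(1)]
\item The ring $R=tK[N][t]$, graded by $N\times\mathbb Z$, is gr-prime and not prime. Yet $R_M=0$ for every finite subgroup $M$. So the ideals of $R_N$ used in \cite{P84} and \cite{LLOW} cannot detect primeness in general, and cosets of $N$ are needed.
\item Let $G$ be any group containing $N$, and let $R$ be the skew group ring of $G$ over the ring of finitely supported functions $G/N\to K$. It is gr-prime. If $u$ is the characteristic function of the point $N\in G/N$, then $H(u)=N$ and $uRu\cong K[N]$. Thus $R$ is not prime, even when $G$ has no nontrivial finite normal subgroup.\qed
\end{enumerate}
\end{example}

\subsection{The prime radical}

We now remove the finiteness hypothesis from Proposition~\ref{prop:radical}(2).

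\begin{theorem}\label{theo:maschke}
Suppose that $R$ has no additive $p$-torsion for each prime $p$ that is the order of an element of some group $e\Gamma e$. Then $P(R)$ is a graded ideal. In particular, $R$ is semiprime if and only if it is gr-semiprime.
\end{theorem}

\begin{proof}
Suppose first that $R$ is gr-semiprime and not semiprime. By Lemma~\ref{lem:corners}(1), we may assume that $\Gamma$ is a group. Apply Theorem~\ref{theo:annihilators} to a nonzero ideal of square zero. We obtain $z$, a component $u$ of degree $\delta$, and a finite group $N\subseteq\Delta(u)$, such that $zRz=0$ and $\supp z\subseteq N\delta$. Let $C$ be the centralizer of $N$ in $\Gamma$, and consider the subring
\[S=\bigoplus_{(g,c)\in N\times C}R_{gc}\,(g,c)\]
of the group ring $R[N\times C]$. It is graded by $N$ through the first coordinate, and it has no $|N|$-torsion. We identify its identity component with $R_C$.

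By Lemma~\ref{lem:basic}(3), there is $t\in\h(R)$ with $ut\neq0$ and $\gamma=\deg(ut)\in C$. Put
\[\tilde z=\sum_{g\in N}z_{g\delta}t\,(g,\gamma)\in S.\]
For $(h,c)\in N\times C$ and $s\in R_{hc}$, we have
\[\tilde z\cdot s(h,c)\cdot\tilde z=\sum_{k\in N}(ztszt)_{k\gamma c\gamma}\,(k,\gamma c\gamma)=0.\]
So $\tilde zS\tilde z=0$, and $\tilde z\in P(S)$. By Proposition~\ref{prop:radical}, its identity component $ut$ is strongly nilpotent in $S$.

On the other hand, let $v\in R_C$ be a nonzero right multiple of $u$. Then $N\subseteq\Delta(v)$, so there is $r\in\h(R)$ with $vrv\neq0$ and $\deg(vr)\in C$. Hence $r\in R_C$, and $vrv$ is again a nonzero right multiple of $u$ in $R_C$. Starting from $v=ut$ and repeating, we see that $ut$ is not strongly nilpotent. This contradiction shows that $R$ is semiprime whenever it is gr-semiprime.

In general, let $Q$ be the largest graded ideal contained in $P(R)$. Then $R/Q$ is gr-semiprime. Let $p$ be a prime as in the statement, and let $v_0\in\h(R)$ satisfy $pv_0\in Q$. If $v_{n+1}\in v_nRv_n$ for all $n$, then $(p^{2^n}v_n)_{n\geq0}$ is a sequence of the same kind that starts at $pv_0$, so it reaches zero. Hence some $v_n$ is zero. Thus $v_0\in P(R)$, and $v_0\in Q$ because it is homogeneous. So $R/Q$ has no $p$-torsion. By the first part, $R/Q$ is semiprime, that is, $Q=P(R)$.
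\end{proof}

\subsection{Torsion-free groupoids}

We say that $\Gamma$ is \emph{torsion-free} if all the groups $e\Gamma e$ are torsion-free.

\begin{theorem}\label{theo:torsionfree}
For a groupoid $\Gamma$, the following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $\Gamma$ is torsion-free.
\item Every gr-prime $\Gamma$-graded ring is prime.
\item Every minimal prime ideal of every $\Gamma$-graded ring is graded.
\item The prime radical of every $\Gamma$-graded ring is graded.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\implies(2)$: An annihilating system has $N=1$. So $A$ and $B$ contain nonzero homogeneous elements, and $ARB=0$. This cannot happen in a gr-prime ring, and Theorem~\ref{theo:criterion}(2) applies.

$(2)\implies(3)$: If $Q$ is the largest graded ideal inside a prime ideal $P$ of $R$, then $R/Q$ is gr-prime. So $Q$ is prime, and $Q=P$ when $P$ is minimal.

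$(3)\implies(4)$: An intersection of graded ideals is graded.

$(4)\implies(1)$: If $g\in e\Gamma e$ has prime order $p$, then the prime radical of the group algebra $\mathbb F_p[\langle g\rangle]$ contains $1-g$ but not $1$.
\end{proof}

For groups, the next result was obtained in \cite{O2} under additional hypotheses.

\begin{corollary}\label{coro:idempotents}
If $\Gamma$ is torsion-free, then every central idempotent of $R$ lies in $R_{\Gamma_0}=\bigoplus_{e\in\Gamma_0}R_e$.
\end{corollary}

\begin{proof}
Let $c$ be a central idempotent. Suppose first that $R$ is prime and $c\neq0$, so that $c$ is the identity of $R$. Let $\gamma\notin\Gamma_0$. Comparing degrees in $cv=v$ gives $c_\gamma v=0$ for every $v\in\h(R)$. Hence $c_\gamma=c_\gamma c=0$.

In general, apply this to the quotients of $R$ by its minimal primes, which are graded by Theorem~\ref{theo:torsionfree}. With $c_0=c_{\Gamma_0}$, we obtain $c-c_0\in P(R)$. Thus $c-c_0$ and $c_0^2-c_0$ are nilpotent. By the usual lifting of idempotents, there is an idempotent $f\in c_0\mathbb Z[c_0]\subseteq R_{\Gamma_0}$ with $f-c_0$ nilpotent. Since $c,c_0,f$ commute, $c-f$ is nilpotent and $(c-f)^3=c-f$. Therefore $c=f$.
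\end{proof}

\end{document}
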